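\documentclass[12pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ko}{\mathcal{K}_o^n}
\newcommand{\Cpq}{\widetilde{C}_{p,q}}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\ind}{ind}

\title[The $L_p$ Aleksandrov and $L_p$ dual Minkowski problems]{The $L_p$ Aleksandrov and $L_p$ dual Minkowski problems for polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $L_p$ Aleksandrov problem for origin-symmetric polytopes is solved for all $p<0$ other than $p=-1,\dots,-(n-1)$, and existence is shown to fail at each of these values. The same is proved for the $L_p$ dual Minkowski problem with $p<0$, where the exceptional values are $q-p=0,1,\dots,n-1$. Without symmetry, we find all pairs $(p,q)$ with $p\neq0$ for which every discrete measure that is not concentrated on a closed hemisphere admits a solution.
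\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq2$, and let $\Ko$ be the class of compact convex subsets of $\R^n$ that have the origin as an interior point. For $p,q\in\R$, the \emph{$L_p$ dual curvature measure} of $K\in\Ko$ assigns to a Borel set $\omega\subset S^{n-1}$ the number
\begin{equation}\label{def}
\Cpq(K,\omega)=\frac1n\int_{\nu_K^{-1}(\omega)}(x\cdot\nu_K(x))^{1-p}|x|^{q-n}\,d\mathcal H^{n-1}(x).
\end{equation}
Here $\nu_K(x)$ is the outer unit normal, which is unique at $\mathcal H^{n-1}$-almost every $x\in\partial K$.

These measures are due to Lutwak, Yang and Zhang \cite{LYZ}, and they unify three earlier families. Up to a constant factor, $q=n$ gives the $L_p$ surface area measure \cite{LUT}, $p=0$ gives the dual curvature measures \cite{HLYZ1}, and $q=0$ gives the \emph{$L_p$ integral curvature} $J_p$ \cite{HLYZ2} of the polar body $K^*$:
\begin{equation}\label{polar}
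J_p(K^*,\cdot)=n\,\widetilde C_{p,0}(K,\cdot).
\end{equation}
The following problem was posed in \cite{LYZ}. Its case $q=0$, posed by Huang, Lutwak, Yang and Zhang \cite{HLYZ2}, is the \emph{$L_p$ Aleksandrov problem}.

\medskip\noindent
\textbf{$L_p$ dual Minkowski problem:} \textit{For which finite Borel measures $\mu$ on $S^{n-1}$ is there a $K\in\Ko$ with $\Cpq(K,\cdot)=\mu$?}
\medskip

If $\mu$ has a density $f$, this asks for a positive solution of the Monge--Amp\`ere equation
\[
h^{1-p}(h^2+|\nabla h|^2)^{\frac{q-n}{2}}\det(h_{ij}+h\delta_{ij})=nf\qquad\text{on }S^{n-1}.
\]

When $p>0$, the problem was solved for $q=0$ in \cite{HLYZ2} and for $q<0$ by Huang and Zhao \cite{HZ}, who also treated even measures for $q>0$. B\"or\"oczky and Fodor \cite{BF} solved the discrete problem for $p>1$, $q>0$, $p\neq q$. Weak solutions, for which the origin may lie on the boundary, were found in \cite{BF} and by Chen and Li \cite{CL}. When $p=0$, the amount of mass in subspaces plays a role; see \cite{BHZ,BLYZ,HLYZ1}, and see Monahan \cite{MON} for a topological approach to the discrete case. Further references are in the survey \cite{HYZ}.

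Much less is known when $p<0$. In this range the $L_p$ Aleksandrov problem was solved in \cite{HLYZ2} for even measures that vanish on all great subspheres. This leaves out the polytopes, which correspond to the \emph{discrete} measures, that is, the nonzero measures with finite support. For these, Zhao \cite{ZHAO} proved:

\medskip\noindent
\textbf{Theorem A.} \emph{If $-1<p<0$, then an even discrete measure is the $L_p$ integral curvature of an origin-symmetric polytope exactly when it is not concentrated on a great subsphere.}
\medskip

Mui extended Theorem A to all even measures \cite{MUI1}, and then to the $L_p$ dual Minkowski problem with $-1<p<0$, $q<p+1$, $q\neq p$ \cite{MUI2}. For $p\leq-1$ she solved the even $L_p$ Aleksandrov problem when each great subsphere carries a sufficiently small fraction of the mass \cite{MUI1}. To our knowledge, it has been open whether Theorem A holds for any $p\leq-1$, and whether it holds without symmetry.

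The line $q=n$ is better understood. Following \cite{BHZ,ZHU}, call a subspace $X$ with $0<\dim X<n$ \emph{essential} for a discrete measure $\mu$ if the vectors of $X\cap\operatorname{supp}\mu$ positively span $X$. Part (i) of the next theorem is due to Zhu \cite{ZHU}. Part (ii) is due to Shan \cite{SHAN}, who deduced both parts from a homological criterion.

\medskip\noindent
\textbf{Theorem B.} \emph{Let $p<0$. A discrete measure that is not concentrated on a closed hemisphere is the $L_p$ surface area measure of a polytope if {\rm(i)} it has no essential subspace, or {\rm(ii)} its support is origin-symmetric.}
\medskip

Our first theorem extends Theorem A and Theorem B(ii) to exactly those pairs $(p,q)$ with $p<0$ for which they are true. All polytopes in our theorems belong to $\Ko$.

\begin{theorem}\label{T1}
Let $p<0$ and $q\in\R$.
\begin{enumerate}
\item[(i)] Suppose $q-p\notin\{0,1,\dots,n-1\}$. A discrete measure $\mu$ with origin-symmetric support equals $\Cpq(P,\cdot)$ for some polytope $P$ if and only if it is not concentrated on a great subsphere. If $\mu$ is even, then $P$ can be chosen origin-symmetric.
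\item[(ii)] Suppose $q-p\in\{0,1,\dots,n-1\}$. Then there is an even discrete measure, not concentrated on a great subsphere, that is not $\Cpq(K,\cdot)$ for any $K\in\Ko$.
\end{enumerate}
\end{theorem}

The second theorem gives the corresponding answer without symmetry.

\begin{theorem}\label{T2}
Let $p\neq0$ and $q\in\R$. The following statements are equivalent.
\begin{enumerate}
\item[(a)] Every discrete measure that is not concentrated on a closed hemisphere equals $\Cpq(P,\cdot)$ for some polytope $P$.
\item[(b)] $p\neq q$, and one of the following holds:
\[
p<0\ \text{and}\ q<p+1;\qquad p>0\ \text{and}\ p\neq1;\qquad p=1\ \text{and}\ q<1.
\]
\end{enumerate}
\end{theorem}

Statement (a) was known for $p>0\geq q$ \cite{HLYZ2,HZ}, for $p>1$, $q>0$, $p\neq q$ \cite{BF}, and for $0<p<1$, $q=n$ \cite{ZHU1}. A planar counterexample for the $L_p$ Minkowski problem with $p<0$ is given in \cite{SHAN}.

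For the $L_p$ Aleksandrov problem we obtain the following. The ``if'' part of (iii) is Mui's theorem; what we add is that her range cannot be enlarged.

\begin{theorem}\label{T3}
Let $p<0$, and consider finite Borel measures on $S^{n-1}$ that are not concentrated on a closed hemisphere.
\begin{enumerate}
\item[(i)] Every even discrete one is the $L_p$ integral curvature of an origin-symmetric polytope if and only if $p\notin\{-1,\dots,-(n-1)\}$.
\item[(ii)] Every discrete one is the $L_p$ integral curvature of a polytope if and only if $p>-1$.
\item[(iii)] Every even one is the $L_p$ integral curvature of an origin-symmetric convex body if and only if $p>-1$.
\end{enumerate}
\end{theorem}

Behind these results is a criterion in terms of essential subspaces. Define integers $M(X)$ by $M(\{o\})=1$ and, for essential $X$, by $\sum_{Y\subset X}M(Y)=0$, where $Y$ runs over $\{o\}$ and the essential subspaces contained in $X$, including $X$ itself. For $\beta\in\R$ put
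\[
\chi_\beta=1+\sum_{X\text{ essential},\ \dim X<\beta}M(X).
\]
This integer depends only on $\beta$ and the support of the measure.

\begin{theorem}\label{T4}
Let $p<0$ and $q>p$, and let $\mu$ be a discrete measure that is not concentrated on a closed hemisphere. If $\mu$ has no essential subspace of dimension $q-p$ and $\chi_{q-p}\neq0$, then $\mu=\Cpq(P,\cdot)$ for some polytope $P$. In particular, this holds if $\mu$ has no essential subspace of dimension at most $q-p$.
\end{theorem}

The key idea is taken from the proof of Theorem B(i) in \cite{ZHU}: arrange the support numbers of a polytope in increasing order, and show that a large gap between them produces an essential subspace. Zhu obtains this from a balance condition on the position of the origin, which rests on the translation invariance of volume and is not available for $q\neq n$. We use the distribution function of the radial function instead. For $p<0$ it shows that a large gap requires an essential subspace of dimension exactly $q-p$. This allows us to deform $(p,q)$ until $q<0$, where the problem becomes a fixed point problem on a closed simplex and the degree can be computed.

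Other parts of the proof also have precedents. For $q=n$, the simplex of $p$-th powers of support numbers, the nerve of a cover by hemispheres and the matroid of the normals are used by Shan \cite{SHAN}, and the case $q=n$ of Theorem \ref{T4} follows from the criterion proved there. Lemma \ref{boundary} extends a comparison of growth rates made by Zhao \cite{ZHAO}. The computation of indices on faces follows a well-known method of Dancer \cite{DAN}.

We do not characterize the solvable measures at the exponents where existence fails, and we do not settle the problem for measures that are neither even nor discrete.

\section{Preliminaries}

This section fixes notation and collects the tools we need. Our reference for convex bodies is \cite{SCH}.

We write $B^n$ for the unit ball, $V$ for volume, $\sigma$ for spherical Lebesgue measure, and $e_1,\dots,e_n$ for the standard basis. The support function and radial function of $K\in\Ko$ are $h(K,x)=\max_{y\in K}x\cdot y$ and $\rho_K(\theta)=\max\{t:t\theta\in K\}$. The notation $a\lesssim b$ means that $a\leq Cb$ for a positive constant $C$, whose dependence will be specified, and $a\approx b$ means $a\lesssim b\lesssim a$.

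The positive hull and linear hull of a set $S$ are $\pos S$ and $\lin S$; both are $\{o\}$ if $S$ is empty. Throughout, $U\subset S^{n-1}$ is a set of $N$ points with $\pos U=\R^n$, that is, a finite set not contained in a closed hemisphere. Essential subspaces refer to measures with support $U$. For $S\subset U$ let
\[
X(S)=\pos S\cap(-\pos S),\qquad k(S)=\dim X(S).
\]
If a positive combination of elements of $S$ lies in $X(S)$, then so does each element that occurs in it. Hence
\begin{equation}\label{lineality}
X(S)=\pos(S\cap X(S)).
\end{equation}
In particular, $X(S)$ is essential whenever $0<k(S)<n$. The polar cone
\[
S^\circ=\{x:x\cdot u\leq0\text{ for all }u\in S\}
\]
spans $X(S)^\perp$, and every $x$ in its relative interior satisfies $x\cdot u<0$ for all $u\in S\setminus X(S)$.

For $h\in(0,\infty)^U$ let $P(h)=\{x:x\cdot u\leq h_u\text{ for all }u\in U\}$. Its radial function $\rho$ is given by $1/\rho(\theta)=\max_{u}\theta\cdot u/h_u$. Let $\Omega_u$ be the set of $\theta\in S^{n-1}$ for which this maximum is attained at $u$. These sets cover $S^{n-1}$ and overlap in null sets, and
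\begin{equation}\label{cell}
\rho(\theta)=\frac{h_u}{\theta\cdot u}\geq h_u\qquad\text{for }\theta\in\Omega_u.
\end{equation}
In polar coordinates, \eqref{def} becomes
\begin{equation}\label{discrete}
\Cpq(P(h),\cdot)=\sum_{u\in U}h_u^{-p}C_u(h)\,\delta_u,\qquad C_u(h)=\frac1n\int_{\Omega_u}\rho^q\,d\sigma.
\end{equation}
By dominated convergence, $C_u$ is continuous in $(h,q)$. If $C_u(h)>0$, then $u$ is a facet normal and $h_u=h(P(h),u)$. We write $m(t)=\sigma\{\rho\geq t\}$ for $t>0$, and note that
\begin{equation}\label{dyadic}
\int_{\{\rho\geq t\}}\rho^q\,d\sigma\leq2^{|q|}\sum_{l=0}^\infty(2^lt)^q\,m(2^lt).
\end{equation}

The measure $\Cpq(K,\cdot)$ has the same null sets as the surface area measure of $K$. So if it is discrete, then $K$ is a polytope whose facet normals form the support of the measure, and this support is not contained in a closed hemisphere.

Finally we recall the fixed point index; see \cite[\S12]{GD}. Let $\Sigma$ be a simplex, let $W\subset\Sigma$ be open in $\Sigma$, and let $T:W\to\Sigma$ be continuous with a compact set of fixed points. The integer $\ind_\Sigma(T,W)$ has the following properties.
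\begin{enumerate}
\item[(I1)] It equals $1$ if $W=\Sigma$, and $0$ if $T$ has no fixed point. If $W$ lies in the relative interior of $\Sigma$, it is the Brouwer degree of $z-T(z)$ at $0$.
\item[(I2)] If finitely many disjoint open sets $W_i\subset W$ contain all fixed points, then it equals $\sum_i\ind_\Sigma(T,W_i)$.
\item[(I3)] It is constant along a homotopy whose fixed points form a compact subset of $W\times[0,1]$.
\item[(I4)] If $T(W)$ lies in a face $\Sigma'$ of $\Sigma$, then it equals $\ind_{\Sigma'}(T,W\cap\Sigma')$.
\end{enumerate}

\section{A fixed point problem related to the $L_p$ dual Minkowski problem}

Let $\mu=\sum_{u\in U}\alpha_u\delta_u$ with all $\alpha_u>0$. From now on,
\[
\beta=q-p.
\]
We treat two settings at once. In the \emph{general setting}, all subsets of $U$ are called admissible, $\#S=|S|$, and
\[
\Sigma=\Big\{z\in[0,\infty)^U:\sum_uz_u=1\Big\}.
\]
In the \emph{even setting}, $\mu$ is even, only the origin-symmetric subsets of $U$ are admissible, $\#S=|S|/2$, and we add the condition $z_{-u}=z_u$ to the definition of $\Sigma$. In both settings $\Sigma$ is a simplex. Its faces are the sets $\Sigma_S=\{z\in\Sigma:z_u=0\text{ for }u\notin S\}$, with $S$ admissible and nonempty. We denote relative interiors by $\Sigma^+$ and $\Sigma_S^+$, and write $z[S]=\sum_{u\in S}z_u$.

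Define a continuous tangent vector field $\Psi$ on $\Sigma^+$ by
\[
\Psi_u(h)=\frac{\alpha_uh_u^p}{\sum_w\alpha_wh_w^p}-\frac{C_u(h)}{\sum_wC_w(h)}.
\]
When its zero set is compact, its Brouwer degree $\deg\Psi$ at $0$ is defined. The goal of this section is to compute this degree for $p,q<0$ and unit masses.

\begin{lemma}\label{zero}
If $p\neq q$ and $\Psi(h)=0$, then $\Cpq(P(\lambda h),\cdot)=\mu$ for some $\lambda>0$.
\end{lemma}

\begin{proof}
By \eqref{discrete}, $\Cpq(P(h),\cdot)$ is a positive multiple of $\mu$. Replacing $h$ by $\lambda h$ multiplies it by $\lambda^{q-p}$.
\end{proof}

The next lemma measures the set of directions in which a polyhedron is long. Given $S\subset U$ and numbers $h_u>0$ for $u\in S$, put
\begin{gather*}
g_S(x)=\max\big(\{0\}\cup\{x\cdot u/h_u:u\in S\}\big),\\
L_S=\{x\in X(S):x\cdot u\leq h_u\text{ for all }u\in S\cap X(S)\}.
\end{gather*}
Let $v_S$ be the $k(S)$-dimensional volume of $L_S$, with $v_S=1$ if $k(S)=0$. By \eqref{lineality}, there is a constant $c_0$, depending only on $U$, such that
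\begin{equation}\label{LS}
L_S\subset c_0tB^n\qquad\text{if }t>0\text{ and }t\geq h_u\text{ for all }u\in S.
\end{equation}

\begin{lemma}\label{measure}
There is a $c\in(0,1)$ such that the following statements hold. Both $c$ and the implied constants depend only on $U$.
\begin{enumerate}
\item[(i)] For all $t>0$, $\sigma\{g_S\leq1/t\}\lesssim v_St^{-k(S)}$.
\item[(ii)] If $w\in U\setminus\pos S$, $t>0$, and $t\geq h_u$ for all $u\in S$, then
\[
\sigma\Big\{\theta:g_S(\theta)\leq\frac{c}{2t}\ \text{ and }\ \theta\cdot w\geq c\Big\}\gtrsim v_St^{-k(S)}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $X=X(S)$. If $g_S(\theta)\leq1/t$, then the segment from $o$ to $\theta$ lies in $t^{-1}L_S+(B^n\cap X^\perp)$. Comparing volumes gives (i).

Since $w\notin\pos S$, some point of $S^\circ$ has positive inner product with $w$. Hence there is a unit vector $x_0$ in the relative interior of $S^\circ$ with $x_0\cdot w>0$. Choose $c\in(0,1/2]$ so that $|x-x_0|\leq c$ implies
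\[
x\cdot w\geq2c\qquad\text{and}\qquad x\cdot u<0\ \text{ for all }u\in S\setminus X.
\]
There are finitely many pairs $(S,w)$, so one $c$ serves for all of them. Let $\delta=c/(c_0+4)$ and
\[
E=x_0+\delta t^{-1}L_S+\delta(B^n\cap X^\perp).
\]
By \eqref{LS}, $E\subset x_0+cB^n$. Since $x_0\in X^\perp$, every $x\in E$ satisfies $g_S(x)\leq\delta/t$, as well as $x\cdot w\geq2c$ and $1/2\leq|x|\leq2$. Thus the radial projection of $E$ to $S^{n-1}$ lies in the set in (ii). Its measure is at least $n2^{-n}V(E)\gtrsim v_St^{-k(S)}$.
\end{proof}

For the rest of this section we assume that
\begin{equation}\label{model}
\begin{gathered}
p<0,\quad q<0,\quad\alpha_u=1\text{ for all }u,\\
\beta\neq0,\quad\text{and no essential subspace has dimension }\beta.
\end{gathered}
\end{equation}
For $z\in\Sigma$ let $y_u=z_u^{-1/p}\in[0,1]$, and put
\[
G_z(\theta)=\max\{0,\max_uy_u\,\theta\cdot u\},\qquad\Omega_u(z)=\{\theta\in S^{n-1}:y_u\,\theta\cdot u=G_z(\theta)>0\},
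\]
\[
T_u(z)=\int_{\Omega_u(z)}G_z^{-q}\,d\sigma\Big/\int_{S^{n-1}}G_z^{-q}\,d\sigma.
\]
For almost every $\theta$, either $G_z(\theta)=0$ or the maximum is attained at a single $u$. Since $-q>0$, dominated convergence shows that both integrals are continuous in $z$. The denominator is positive, so it lies between two positive constants. Therefore $T:\Sigma\to\Sigma$ is continuous. It maps each face into itself. Under the diffeomorphism $z_u=h_u^p/\sum_wh_w^p$ of $\Sigma^+$ we have
\begin{equation}\label{PsiT}
\Psi(h)=z-T(z).
\end{equation}

Let $\Delta$ consist of the empty set and all admissible $S$ with $k(S)<\min\{\beta,n\}$. Admissible subsets of members of $\Delta$ belong to $\Delta$, and $U\notin\Delta$. By \eqref{model}, an admissible $S\notin\Delta$ satisfies $k(S)=n$ or $k(S)>\beta$. Put $\overline S=U\cap\pos S$. If $S\in\Delta$, then $\overline S\in\Delta$.

\begin{lemma}\label{boundary}
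Suppose \eqref{model} holds and $z^0\in\Sigma_S^+$. Then the following statements hold for all $z$ in a neighbourhood of $z^0$ in $\Sigma$.
\begin{enumerate}
\item[(i)] If $S\notin\Delta$, then $T(z)[U\setminus S]\leq\frac12z[U\setminus S]$.
\item[(ii)] If $S\in\Delta$, then $T(z)[\overline S\setminus S]=0$ and $T(z)[U\setminus\overline S]\geq2z[U\setminus\overline S]$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Lemma \ref{measure} with all $h_u=1$, and allow constants to depend on $U,p,q,z^0$. Let $k=k(S)$. Near $z^0$, the numbers $y_u$ with $u\in S$ are bounded below, so $G_z\gtrsim g_S$. The other $y_u$ tend to $0$ as $z\to z^0$.

If $u\in\overline S\setminus S$, then $\theta\cdot u\lesssim g_S(\theta)$ for all $\theta$. Hence $\Omega_u(z)$ is empty for $z$ near $z^0$. This proves the first assertion of (ii), and it proves (i) when $k=n$.

Let $S\notin\Delta$ and $k<n$, so that $k-q>-p$. Put $\varepsilon=\max_{u\notin S}y_u$; we may assume $\varepsilon>0$. For $u\notin S$ we have $g_S\lesssim G_z\leq\varepsilon$ on $\Omega_u(z)$. By Lemma \ref{measure}(i),
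\[
T(z)[U\setminus S]\lesssim\varepsilon^{k-q},\qquad\text{whereas}\qquad z[U\setminus S]\geq\varepsilon^{-p}.
\]
This gives (i) for small $\varepsilon$.

Let $S\in\Delta$, so that $k-q<-p$ and $\overline S\neq U$. Choose $w\in U\setminus\overline S$ for which $\varepsilon=y_w$ is largest; again we may assume $\varepsilon>0$. Apply Lemma \ref{measure}(ii) to $\overline S$, $w$ and $t=1/\varepsilon$. On the resulting set, $G_z\geq c\varepsilon$, while $y_u\,\theta\cdot u\leq c\varepsilon/2$ for $u\in\overline S$. So this set is covered by the $\Omega_u(z)$ with $u\notin\overline S$, and
\[
T(z)[U\setminus\overline S]\gtrsim\varepsilon^{k-q},\qquad\text{whereas}\qquad z[U\setminus\overline S]\leq N\varepsilon^{-p}.
\]
This gives (ii) for small $\varepsilon$.
\end{proof}

\begin{lemma}\label{degree}
If \eqref{model} holds, then the zero set of $\Psi$ is compact and
\[
\deg\Psi=\pm\sum_{S\in\Delta}(-1)^{\#S}.
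\]
\end{lemma}

\begin{proof}
All subsets of $U$ in this proof are admissible. For $S\neq\emptyset$, let $F_S$ be the set of fixed points of $T$ in $\Sigma_S^+$. By Lemma \ref{boundary}, a fixed point that is close enough to a given point of $F_S$ vanishes outside $S$, and so belongs to $F_S$. Thus the sets $F_S$ partition the compact fixed point set of $T$ into relatively open pieces. Hence each $F_S$ is compact, and we may define
\[
d(S)=\ind_{\Sigma_S}(T,\Sigma_S^+).
\]
By \eqref{PsiT} and (I1), $\deg\Psi=\pm d(U)$.

Fix $R\notin\Delta$. For $\emptyset\neq S\subset R$, choose pairwise disjoint open neighbourhoods $W_S$ of $F_S$ in $\Sigma_R$, such that on $W_S$ the conclusion of Lemma \ref{boundary} holds and $z_u>0$ for $u\in S$. By (I1) and (I2),
\begin{equation}\label{sum}
\sum_{\emptyset\neq S\subset R}\ind_{\Sigma_R}(T,W_S)=1.
\end{equation}

Suppose $S\in\Delta$. Then $R\not\subset\overline S$, so we can choose $e\in\Sigma_{R\setminus\overline S}$. Let $z\in W_S$ be a fixed point of $(1-\tau)T+\tau e$, where $0\leq\tau\leq1$. The number $\zeta=z[U\setminus\overline S]$ is less than $1$, and Lemma \ref{boundary}(ii) gives $\zeta\geq(1-\tau)\zeta+\tau$. Hence $\tau=0$. The fixed point set of this homotopy is therefore $F_S\times\{0\}$. By (I3) and (I1), $\ind_{\Sigma_R}(T,W_S)=0$.

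Suppose $S\notin\Delta$. When $z[S]>0$, let $\pi(z)\in\Sigma_S$ have coordinates $z_u/z[S]$ for $u\in S$. By Lemma \ref{boundary}(i), $\pi\circ T$ is defined on $W_S$, and a fixed point $z\in W_S$ of $(1-\tau)T+\tau\,\pi\circ T$ satisfies $z[U\setminus S]\leq\frac12z[U\setminus S]$. So $z$ lies in $\Sigma_S$, where $\pi\circ T=T$. The fixed point set of this homotopy is therefore $F_S\times[0,1]$. By (I3), (I4) and (I2), $\ind_{\Sigma_R}(T,W_S)=d(S)$.

Now \eqref{sum} shows that $\sum_{S\subset R,\,S\notin\Delta}d(S)=1$ for $R\notin\Delta$. For $R\in\Delta$ this sum is empty. By inclusion--exclusion,
\[
d(U)=\sum_{R\notin\Delta}(-1)^{\#U-\#R}=-(-1)^{\#U}\sum_{R\in\Delta}(-1)^{\#R}.\qedhere
\]
\end{proof}

\begin{lemma}\label{mobius}
In both settings, $\sum_{S\in\Delta}(-1)^{\#S}=\pm\chi_\beta$. If $U=-U$, then $\chi_\beta\neq0$.
\end{lemma}

\begin{proof}
If $\beta<0$, then $\Delta=\{\emptyset\}$ and $\chi_\beta=1$. Let $\beta>0$, and let $\mathcal L$ consist of $\{o\}$ and the essential subspaces. An admissible $S$ belongs to $\Delta$ exactly when $X(S)\in\mathcal L$ and $\dim X(S)<\beta$. We group the terms of the sum according to $X(S)$.

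In the even setting, $X(S)=\lin S$. Let $b(X)$ be the sum of $(-1)^{\#S}$ over the admissible $S$ with $\lin S=X$. Then $b(\{o\})=1$. For essential $Y$, the sum $\sum_{X\subset Y}b(X)$ is the alternating sum over all admissible subsets of $U\cap Y$, which is $0$. Thus $b=M$ on $\mathcal L$, as required.

In the general setting, let $a(X)$ be the sum of $(-1)^{|S_0|}$ over the $S_0\subset U$ with $\pos S_0=X$. Let $X\in\mathcal L$, $Y\in\mathcal L\cup\{\R^n\}$, $X\subset Y$, and $d=\dim Y-\dim X$. By \eqref{lineality} and the description of the polar cone, the sets $S\subset U\cap Y$ with $X(S)=X$ are exactly the unions $S_0\cup S_1$ with the following properties: $\pos S_0=X$, $S_1\subset(U\cap Y)\setminus X$, and either $S_1=\emptyset$ or the open hemispheres
\[
H_u=\{x\in S^{n-1}\cap Y\cap X^\perp:x\cdot u<0\},\qquad u\in S_1,
\]
have a common point. If $d\geq1$, the $H_u$ with $u\in(U\cap Y)\setminus X$ cover a sphere of dimension $d-1$, because $\pos(U\cap Y)=Y$. Their nonempty intersections are contractible. By the nerve theorem \cite{BJ}, their nerve is homotopy equivalent to this sphere, so it has Euler characteristic $1-(-1)^d$. Therefore $\sum_{S_1}(-1)^{|S_1|}=(-1)^d$, which is also true for $d=0$. Thus
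\begin{equation}\label{nerve}
\sum_{S\subset U\cap Y,\ X(S)=X}(-1)^{|S|}=(-1)^{\dim Y-\dim X}a(X).
\end{equation}
For essential $Y$, the sum of the left side over $X\subset Y$ is $0$. Since $a(\{o\})=1$, it follows that $(-1)^{\dim X}a(X)=M(X)$ on $\mathcal L$. Taking $Y=\R^n$ in \eqref{nerve} now gives $\sum_{S\in\Delta}(-1)^{|S|}=(-1)^n\chi_\beta$.

Finally, let $U=-U$. Then $\mathcal L\cup\{\R^n\}$ is the geometric lattice of all subspaces spanned by subsets of $U$. Its truncation $\{X\in\mathcal L:\dim X<\beta\}\cup\{\R^n\}$ is again a geometric lattice, and the value of its M\"obius function from $\{o\}$ to $\R^n$ is $-\chi_\beta$. By a theorem of Rota \cite[\S7, Theorem 4]{ROTA}, the M\"obius function of a finite geometric lattice is nonzero on every interval.
\end{proof}

\section{The proof of the existence theorem}

In this section we bound all solutions, and use the bounds to carry the degree computed above to other exponents and masses. We work in four regions of the $(p,q)$-plane:
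\begin{align*}
\mathcal R_1&:\ \beta<0;\\
\mathcal R_2&:\ p<0,\ \beta>0,\text{ and no essential subspace has dimension }\beta;\\
\mathcal R_3&:\ q<1\text{ and }0<\beta<1;\\
\mathcal R_4&:\ 0<p<1\text{ and }\beta>0.
\end{align*}
Let $(p,q)$ range over a compact subset of one of these regions, and let $\alpha$ range over a compact subset of $(0,\infty)^U$. In the next two lemmas, constants depend only on $U$ and these compact sets.

Suppose $\Cpq(P(h),\cdot)=\mu$. Label $U=\{u_1,\dots,u_N\}$, writing $h_i,\alpha_i,\Omega_i$ accordingly, so that
\[
h_1\leq h_2\leq\dots\leq h_N.
\]
Then $h_i=h(P(h),u_i)$ and
\begin{equation}\label{eq}
\int_{\Omega_i}\rho^q\,d\sigma=n\alpha_ih_i^p,\qquad i=1,\dots,N.
\end{equation}
For $0\leq j\leq N$ let $S_j=\{u_1,\dots,u_j\}$, $k_j=k(S_j)$ and $v_j=v_{S_j}$. Thus $k_0=k_1=0$ and $k_N=n$. We have $\{\rho\geq t\}\subset\{g_{S_j}\leq1/t\}$, with equality if $j<N$ and $t\leq h_{j+1}$. If $k_j<n$, then $U\not\subset\pos S_j$. Hence Lemma \ref{measure} gives
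\begin{align}
m(t)&\lesssim v_jt^{-k_j}&&\text{for all }t>0,\label{upper}\\
m(t)&\approx v_jt^{-k_j}&&\text{if }j\geq1,\ k_j<n\text{ and }h_j\leq t\leq h_{j+1}.\label{power}
\end{align}
By the sublinearity of the support function and by \eqref{LS}, for $j\geq1$,
\begin{equation}\label{nogap}
h_{j+1}\lesssim h_j\ \text{ if }u_{j+1}\in\pos S_j,\qquad\quad\rho\lesssim h_j\ \text{ if }k_j=n.
\end{equation}

\begin{lemma}\label{tail}
We have $t^\beta m(t)\lesssim1$ for all $t\geq h_1$, and $h_N^\beta m(h_N)\gtrsim1$.
\end{lemma}

\begin{proof}
We first prove $h_j^\beta m(h_j)\lesssim1$ by induction on $j$. If $u_j\in\pos S_{j-1}$, then $j\geq2$, $h_j\approx h_{j-1}$ and $m(h_j)\leq m(h_{j-1})$, so the induction hypothesis applies.

Otherwise, let $A$ be the set in Lemma \ref{measure}(ii) for $S=S_{j-1}$, $w=u_j$ and $t=h_j$. By \eqref{upper}, $\sigma(A)\gtrsim m(h_j)$. For $\theta\in A$,
\[
1/\rho(\theta)\geq c/h_j>g_{S_{j-1}}(\theta).
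\]
So if $\theta\in A\cap\Omega_i$, then $i\geq j$ and, by \eqref{cell}, $h_j\leq h_i\leq\rho(\theta)\leq h_j/c$. Therefore
\[
n\sum_i\alpha_i\geq\sum_ih_i^{-p}\int_{A\cap\Omega_i}\rho^q\,d\sigma\gtrsim h_j^\beta\sigma(A)\gtrsim h_j^\beta m(h_j).
\]

Now let $t\geq h_1$, and let $j$ be the largest index with $h_j\leq t$. If $k_j<n$, then by \eqref{power}, $t^\beta m(t)$ is comparable on $[h_j,h_{j+1}]$ to a monotone function. So the bounds at the two endpoints give the bound at $t$. If $k_j=n$, then by \eqref{nogap} either $m(t)=0$ or $t\approx h_j$, and we use $m(t)\leq m(h_j)$.

Finally, $h_N\leq\rho\lesssim h_N$ on $\Omega_N$. Thus \eqref{eq} gives $h_N^p\lesssim h_N^qm(h_N)$.
\end{proof}

\begin{lemma}\label{bounded}
In each of the four regions, $h_1\gtrsim1$ and $h_N\lesssim1$.
\end{lemma}

\begin{proof}
\emph{Region $\mathcal R_1$.} Since $m(h_1)=\sigma(S^{n-1})\geq m(h_N)$, Lemma \ref{tail} gives $h_1^\beta\lesssim1\lesssim h_N^\beta$. As $\beta<0$, this is the assertion.

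\smallskip
\emph{Region $\mathcal R_2$.} Since $p<0$, \eqref{dyadic} and Lemma \ref{tail} give
\[
\int_{\{\rho\geq t\}}\rho^q\,d\sigma\lesssim\sum_{l=0}^\infty(2^lt)^p\lesssim t^p\qquad\text{for }t\geq h_1.
\]
Hence there is a constant $\Lambda>1$ such that, for each $i$, the set $\{\rho\geq\Lambda h_i\}$ contributes at most half of the integral in \eqref{eq}. By \eqref{cell},
\[
h_i^p\lesssim\int_{\{h_i\leq\rho<\Lambda h_i\}}\rho^q\,d\sigma\lesssim h_i^qm(h_i).
\]
Together with Lemma \ref{tail}, this shows that
\begin{equation}\label{exact}
h_i^\beta m(h_i)\approx1\qquad\text{for all }i.
\end{equation}
In particular $h_1\approx1$. Let $1\leq j<N$. If $k_j=n$, then $h_{j+1}\lesssim h_j$ by \eqref{nogap}. If $k_j<n$, then \eqref{power} and \eqref{exact} give
\[
\Big(\frac{h_{j+1}}{h_j}\Big)^{\beta-k_j}\approx1.
\]
Here $k_j$ is $0$ or the dimension of an essential subspace, so $|\beta-k_j|\gtrsim1$. Again $h_{j+1}\lesssim h_j$. Hence $h_N\lesssim1$.

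\smallskip
Two observations serve for both of the remaining regions. Let $r$ be the smallest index with $k_r\geq1$; then $r\geq2$. By \eqref{power} with $j=r-1$, we have $m(h_r)\approx1$. Since $\beta>0$, Lemma \ref{tail} gives
\begin{equation}\label{width}
h_r\lesssim1.
\end{equation}
Also, by \eqref{cell}, uniformly for $a$ in a compact subset of $(-\infty,1)$,
\begin{equation}\label{near}
\int_{\Omega_1}\rho^a\,d\sigma\leq h_1^a\int_{\{\theta\cdot u_1>0\}}(\theta\cdot u_1)^{-a}\,d\sigma\lesssim h_1^a.
\end{equation}

\smallskip
\emph{Region $\mathcal R_3$.} By \eqref{eq} and \eqref{near} with $a=q$, we have $h_1^p\lesssim h_1^q$. So $h_1\gtrsim1$. By \eqref{upper}, \eqref{LS} and \eqref{width},
\[
m(h_N)\lesssim(h_r/h_N)^{k_r}\leq h_r/h_N\lesssim1/h_N.
\]
Lemma \ref{tail} now gives $h_N^{\beta-1}\gtrsim1$. Since $\beta<1$, we get $h_N\lesssim1$.

\smallskip
\emph{Region $\mathcal R_4$.} We show by downward induction that $h_N\lesssim h_j$ for $r\leq j\leq N$. Suppose $r\leq j<N$ and $h_N\lesssim h_{j+1}$. If $k_j=n$, use \eqref{nogap}. Otherwise $1\leq k_j<n$, and by \eqref{power} there is a constant $\Lambda>1$ such that
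\[
m(h_{j+1}/\Lambda)\geq2m(h_{j+1})\qquad\text{if }h_{j+1}\geq\Lambda h_j.
\]
If $h_{j+1}<\Lambda h_j$, there is nothing to prove. If not, the set $\{h_{j+1}/\Lambda\leq\rho<h_{j+1}\}$ has measure at least $m(h_{j+1})\geq m(h_N)$. On this set $\rho\approx h_N$, and by \eqref{cell} it lies in $\Omega_1\cup\dots\cup\Omega_j$. Since $p>0$, \eqref{eq} and Lemma \ref{tail} give
\[
h_j^p\gtrsim\sum_{i\leq j}\alpha_ih_i^p\gtrsim h_N^qm(h_N)\gtrsim h_N^p.
\]
This completes the induction. By \eqref{width}, $h_N\lesssim1$, and so $\rho\lesssim1$. Let $a=\frac12(p+\min\{q,1\})$, so that $p<a<\min\{q,1\}$. By \eqref{eq} and \eqref{near},
\[
h_1^p\lesssim\int_{\Omega_1}\rho^q\,d\sigma\lesssim\int_{\Omega_1}\rho^a\,d\sigma\lesssim h_1^a.
\]
Hence $h_1\gtrsim1$.
\end{proof}

\begin{theorem}\label{existence}
Let $\mu$ be a discrete measure that is not concentrated on a closed hemisphere. Suppose that $(p,q)\in\mathcal R_1\cup\mathcal R_3\cup\mathcal R_4$, or that $(p,q)\in\mathcal R_2$ and $\chi_{q-p}\neq0$. Then $\mu=\Cpq(P,\cdot)$ for some polytope $P\in\Ko$. If $\mu$ is even, then $P$ can be chosen origin-symmetric.
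\end{theorem}

\begin{proof}
We use the even setting if $\mu$ is even, and the general setting otherwise. Move $(p,q)$ along a segment in one of the four regions, or move $\alpha$ along a segment. By Lemmas \ref{zero} and \ref{bounded}, the ratios $h_u/h_w$ are uniformly bounded at all zeros of the resulting fields $\Psi$. So these zeros stay in a compact subset of $\Sigma^+$, and $\deg\Psi$ does not change. We may therefore take all $\alpha_u=1$ when computing the degree.

The region $\mathcal R_1$ is convex and contains $(-1,-2)$. The region $\mathcal R_3$ is convex and contains $(-1,-\frac12)$. The region $\mathcal R_4$ is convex and shares the point $(\frac14,\frac12)$ with $\mathcal R_3$. At $(-1,-2)$ and $(-1,-\frac12)$, condition \eqref{model} holds and $\chi_\beta=1$. By Lemmas \ref{degree} and \ref{mobius}, $\deg\Psi=\pm1$ in these three regions.

If $(p,q)\in\mathcal R_2$, then $(p-t,q-t)\in\mathcal R_2$ for all $t\geq0$, and \eqref{model} holds for large $t$. The same lemmas give $\deg\Psi=\pm\chi_{q-p}$.

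In all cases the degree is nonzero. Hence the original field $\Psi$ has a zero, and Lemma \ref{zero} provides the polytope.
\end{proof}

\section{The proofs of the main theorems}

What remains is to construct measures without solutions. In this section, constants depend only on $n$, $p$ and $q$. Recall that any solution for a discrete measure is a polytope whose facet normals form the support of the measure.

\begin{lemma}\label{resonance}
Suppose $p=q\neq0$, or suppose $p<0$ and $q-p\in\{1,\dots,n-1\}$. Then some even measure with support $\{\pm e_1,\dots,\pm e_n\}$ is not $\Cpq(K,\cdot)$ for any $K\in\Ko$.
\end{lemma}

\begin{proof}
Let $p=q$. By \eqref{cell} and \eqref{discrete}, the total mass of $\Cpq(P,\cdot)$ is at most $V(B^n)$ if $p<0$, and at least $V(B^n)$ if $p>0$. It suffices to choose a measure that violates this bound.

Let $p<0$ and $q-p=k\in\{1,\dots,n-1\}$. Consider a box $P\in\Ko$ with normals $\pm e_i$, and put $\gamma_i=\Cpq(P,\{\pm e_i\})$. After reflecting and permuting the coordinates,
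\[
P=\prod_{i=1}^n[-a_i,b_i],\qquad0<a_i\leq b_i,\qquad b_1\leq\dots\leq b_n.
\]
Let $b=b_1\cdots b_k$. Lemma \ref{measure}(i) with $S=\{\pm e_1,\dots,\pm e_k\}$ gives $m(t)\lesssim bt^{-k}$. By \eqref{cell} and \eqref{dyadic}, the mass of a facet at distance $t$ from the origin is at most
\[
\frac{t^{-p}}n\int_{\{\rho\geq t\}}\rho^q\,d\sigma\lesssim bt^{-p}\sum_{l=0}^\infty(2^lt)^p\lesssim b.
\]
So $\gamma_i\lesssim b$ for all $i$.

On the part of the facet $x_i=b_i$ where $0\leq x_j\leq\min\{b_j,b_i\}$ for all $j\neq i$, we have $|x|\approx b_i$. By \eqref{def},
\[
\gamma_i\gtrsim b_i^{1+k-n}\cdot b_1\cdots b_{i-1}\,b_i^{n-i}=b_1\cdots b_{i-1}\,b_i^{k+1-i}.
\]
The right side equals $b$ both for $i=k$ and for $i=k+1$. Thus, for every such box, the two largest of $\gamma_1,\dots,\gamma_n$ are comparable. Hence
\[
A(\delta_{e_1}+\delta_{-e_1})+\sum_{i=2}^n(\delta_{e_i}+\delta_{-e_i})
\]
has no solution when $A$ is large.
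\end{proof}

\begin{lemma}\label{simplex}
Let $u_0,\dots,u_n$ be the outer unit normals of a regular simplex. For large $A$, there is no $K\in\Ko$ with $\Cpq(K,\cdot)=\mu$ in either of the following cases:
\begin{enumerate}
\item[(i)] $p<0$, $q-p>1$ and $\mu=A\delta_{-u_0}+\sum_{i=0}^n\delta_{u_i}$;
\item[(ii)] $p=1$, $q>1$ and $\mu=A\delta_{u_0}+\sum_{i=1}^n\delta_{u_i}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $P$ is a solution, and let $h_i=h(P,u_i)$. The inequalities $x\cdot u_i\leq h_i$, $0\leq i\leq n$, define a regular simplex $Q\supset P$ of height $R=h_0+\dots+h_n$. In particular $\rho\lesssim R$.

(i) Here $P$ is the part of $Q$ within distance $w=h_0+h(P,-u_0)<R$ of the facet with normal $u_0$. Each facet of $P$ with normal $u_i$, $0\leq i\leq n$, has area $\gtrsim R^{n-1}-(R-w)^{n-1}\geq wR^{n-2}$. One of them has $h_i\geq R/(n+1)$, and on that facet $|x|\approx R$. By \eqref{def},
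\[
1=\mu(\{u_i\})\gtrsim R^{1+\beta-n}\,wR^{n-2}=wR^{\beta-1}.
\]
Lemma \ref{measure}(i) with $S=\{\pm u_0\}$ gives $m(t)\lesssim w/t$. Since $p<0$ and $\beta>1$, \eqref{cell} and \eqref{discrete} give
\[
A\leq\frac1n\int_{S^{n-1}}\rho^\beta\,d\sigma=\frac\beta n\int_0^{\max\rho}t^{\beta-1}m(t)\,dt\lesssim wR^{\beta-1}\lesssim1.
\]

(ii) Here $P=Q$, and the mass of a facet $F$ is $\frac1n\int_F|x|^{q-n}\,d\mathcal H^{n-1}$. This is $\lesssim R^{q-1}$. For $q\geq n$ the bound is clear. For $1<q<n$, project $F$ to the parallel hyperplane through the origin and use polar coordinates there. On the other hand, $F$ has area $\approx R^{n-1}$, so $|x|\approx R$ on at least half of $F$. Hence every facet has mass $\approx R^{q-1}$, and again $A\lesssim1$.
\end{proof}

The last example shows that discreteness cannot be dropped from Theorem \ref{T1}(i). We use the formula $dJ_p(K,\cdot)=\rho_K^p\,dJ(K,\cdot)$ from \cite{HLYZ2}. Here the integral curvature $J(K,\eta)$ is the $\sigma$-measure of the set of all outer unit normals of $K$ at the points $\rho_K(u)u$, $u\in\eta$.

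\begin{lemma}\label{cap}
Let $p\leq-1$, $\omega=\{u\in S^{n-1}:u\cdot e_2\geq1/2\}$, and
\[
\mu=A(\delta_{e_1}+\delta_{-e_1})+\sigma|_{\omega\cup(-\omega)}.
\]
For large $A$, no origin-symmetric $K\in\Ko$ satisfies $J_p(K,\cdot)=\mu$.
\end{lemma}

\begin{proof}
Let $s=-p\geq1$, and suppose $K=-K$ and $dJ(K,\cdot)=\rho_K^s\,d\mu$. Put $a=\rho_K(e_1)$. Let $R=\rho_K(u_0)$ and $r=\rho_K(u_1)$, with $u_0,u_1\in\omega$, be the maximum and the minimum of $\rho_K$ on $\omega$. We have $Aa^s\leq\sigma(S^{n-1})$, and $K$ contains the convex hull of $r\omega\cup(-r\omega)$. Hence
\begin{equation}\label{small}
r\lesssim a\lesssim A^{-1/s}.
\end{equation}

Let $\omega'=\{u\in\omega:\rho_K(u)\geq R/4\}$, and consider
\[
E=\{v\in S^{n-1}:v\cdot u_0\geq1/4,\ a|v\cdot e_1|<R/4\}.
\]
The projection of $u_0$ to $e_1^\perp$ has length at least $1/2$. So the first condition holds on a cap of fixed size whose centre lies in $e_1^\perp$, and $\sigma(E)\gtrsim\min\{1,R/a\}$. If $v\in E$ is an outer normal at $x\in\partial K$, then $x\cdot v\geq Ru_0\cdot v\geq R/4$. Thus $|x|\geq R/4$ and $x\neq\pm ae_1$. Therefore
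\[
\min\{1,R/a\}\lesssim J\big(K,\{\rho_K\geq R/4\}\setminus\{\pm e_1\}\big)\leq2R^s\sigma(\omega').
\]
If $R\leq a$, this gives $1\lesssim aR^{s-1}\leq a^s\lesssim1/A$, which is false for large $A$. So $R>a$, and by \eqref{small},
\begin{equation}\label{large}
R^s\sigma(\omega')\gtrsim1,\qquad R\gtrsim1,\qquad r/R\lesssim A^{-1/s}.
\end{equation}

Now put
\[
D=\{tu:u\in\omega',\ R/8\leq t\leq R/4\},\qquad D'=\tfrac34ru_1+\tfrac14D.
\]
Both sets lie in the convex set $K\cap\pos\omega$. We have $V(D')\approx R^n\sigma(\omega')$ and, for large $A$, $|x|\approx R$ on $D'$. So the radial projection $\omega''\subset\omega$ of $D'$ satisfies $\sigma(\omega'')\gtrsim\sigma(\omega')$, and $\rho_K\gtrsim R$ on $\omega''$. By \eqref{large}, $J(K,\omega'')\gtrsim1$.

Let $\|\cdot\|_K$ be the norm with unit ball $K$. For $x\in D'$ we have $\|x\|_K\geq\frac34-\frac14=\frac12$. If $v$ is an outer unit normal at $x/\|x\|_K$, then
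\[
\tfrac12h(K,v)\leq x\cdot v\leq\tfrac34r+\tfrac14h(K,v).
\]
Hence $R|v\cdot u_0|\leq h(K,v)\leq3r$. It follows that $J(K,\omega'')\lesssim r/R\lesssim A^{-1/s}$. For large $A$ this contradicts $J(K,\omega'')\gtrsim1$.
\end{proof}

We can now deduce the theorems of the introduction.

\begin{proof}[Proof of Theorem \ref{T4}]
This is the case $\mathcal R_2$ of Theorem \ref{existence}. If there is no essential subspace of dimension at most $q-p$, then $\chi_{q-p}=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
An origin-symmetric set lies in a closed hemisphere exactly when it lies in a great subsphere. So the condition in (i) is necessary. If it holds, then $(p,q)\in\mathcal R_1\cup\mathcal R_2$, and $\chi_{q-p}\neq0$ by Lemma \ref{mobius}. Theorem \ref{existence} gives the polytope. Part (ii) is contained in Lemma \ref{resonance}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
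Suppose (b) holds. If $q<p$, then $(p,q)\in\mathcal R_1$. If $q>p$, then $(p,q)\in\mathcal R_3$ when $p<0$, and $(p,q)\in\mathcal R_4$ when $0<p<1$. In these cases (a) follows from Theorem \ref{existence}. Only $1<p<q$ is left, and B\"or\"oczky and Fodor \cite{BF} proved (a) whenever $p>1$, $q>0$ and $p\neq q$.

Suppose (b) fails. If $p=q$, or if $p<0$ and $q=p+1$, then (a) fails by Lemma \ref{resonance}. If $p<0$ and $q>p+1$, or if $p=1<q$, then (a) fails by Lemma \ref{simplex}. These are all the cases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Polarity preserves the class of polytopes in $\Ko$ and preserves origin-symmetry. By \eqref{polar}, parts (i) and (ii) are therefore the case $q=0$ of Theorems \ref{T1} and \ref{T2}. In (iii), existence for $-1<p<0$ is the theorem of Mui \cite{MUI1}, and Lemma \ref{cap} gives a counterexample for every $p\leq-1$.
\end{proof}

\end{document}
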